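# Split on any column: a short proof for vertex enumeration of totally unimodular covering polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elbassioni and Makino proved that the vertices of $\{x : Ax\ge \mathbf 1,\ x\ge \mathbf 0\}$ can be enumerated in incremental polynomial time when $A$ is a totally unimodular $0/1$ matrix. We show that plain divide and conquer suffices: split the rows according to their entry in any nonconstant column, solve the two parts, and combine solutions in pairs. The proof consists of one lemma about a $3\times3$ submatrix and a two-case induction. It produces $\ell$ vertices in time $O(m^2n\ell^2)$ for an $m\times n$ matrix.

## 1. Introduction

For $A\in\{0,1\}^{m\times n}$ with $m,n\ge1$, let
$$P(A)=\{x\in\mathbb R^n : Ax\ge \mathbf 1,\ x\ge \mathbf 0\}.$$
The matrix $A$ is *totally unimodular* if every square submatrix has determinant $0$ or $\pm1$. We prove the main theorem of Elbassioni and Makino [4] in the following quantitative form.

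**Theorem.** *Let $A\in\{0,1\}^{m\times n}$ be totally unimodular, and let $k$ be the number of vertices of $P(A)$. Given $A$ and an integer $\ell\ge1$, one can compute $\min(\ell,k)$ distinct vertices of $P(A)$ in time $O(m^2n\ell^2)$.*

*In particular, the vertices can be enumerated in incremental polynomial time: given any set $\mathcal X$ of vertices, one can find a vertex outside $\mathcal X$, or conclude that none exists, in time $O(m^2n(|\mathcal X|+1)^2)$.*

### Earlier proofs

The vertices of $P(A)$ correspond to the minimal transversals of the hypergraph $\mathcal H$ formed by the rows of $A$. For general hypergraphs, minimal transversals cannot be listed in output-polynomial time unless the Exponential Time Hypothesis fails [8]. We know of three routes to incremental polynomial time in the totally unimodular case.

**Seymour decomposition.** The original proof [4] uses Seymour's decomposition of totally unimodular matrices, the algorithms of [2] for network matrices, and a long case analysis of 3-sums.

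**VC-dimension.** Mary [10] proved the result for all hypergraphs of bounded VC-dimension, and noted that this covers the totally unimodular case. His proof uses hypergraph duality, the subtransversal criterion of Boros, Gurvich and Hammer [3], and an auxiliary hypergraph whose size is bounded by the Sauer–Shelah lemma.

**Conformality.** The simplest earlier route we know uses the theorem of Khachiyan, Boros, Elbassioni and Gurvich [6] on hypergraphs of bounded conformality, reproved in [10]. Written out, it has three steps.

1. Show that $\mathcal H$ is *conformal*: a set lies in an edge whenever each of its subsets of size at most two does. This is classical [1].
2. Use the duality theorem, that taking minimal transversals twice returns the minimal edges, to exchange the roles of $\mathcal H$ and the current list $\mathcal X$. One then searches for a minimal transversal of $\mathcal X$ that is not an edge of $\mathcal H$, and converts it into a new solution.
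3. Carry out this search by testing the edges of $\mathcal H$ for minimality as transversals of $\mathcal X$, and applying the subtransversal criterion to the pairs that lie in no edge.

The bound stated in [10] for this route is $O((n|\mathcal X|)^3)$ per new solution.

### What is new

We observe that every nonconstant column already gives the decomposition one needs. If the rows are split by their entry in that column, then each part has a transversal that misses the other part entirely (Lemma 1). Consequently neither part has more minimal transversals than the whole. The parts share no rows, so the recursion has fewer than $2m$ calls.

Lemma 1 replaces step 1 above by a weaker statement, proved directly. Steps 2 and 3 are replaced by an induction that needs only the definition of a minimal transversal. The proof uses no structure theorem, duality theorem, subtransversal criterion or Sauer–Shelah lemma. It also gives a total time quadratic in the number of solutions, and applies to a class in which both VC-dimension and conformality are unbounded (Section 4).

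The general scheme is not new. Forming pairwise unions and extending minimal transversals from induced subhypergraphs are standard [1, 9], and both are used in [4]. Recursion on induced subhypergraphs, with a prescribed number of outputs, appears in [7]. The argument for Lemma 1 is akin to the classical proof of conformality. Our contribution is the choice of split and the short proof that results. Everything needed is proved below.

## 2. From vertices to transversals

This section is the standard translation shared by all the proofs above.

Let $V=\{1,\dots,n\}$. Regard each row of $A$ as a subset of $V$, called an *edge*. In time $O(m^2n)$, remove repetitions and delete every edge that properly contains another. This preserves both $P(A)$ and total unimodularity. The remaining edges form a nonempty *clutter* $\mathcal H$, that is, a family in which no member contains another. Call a clutter *unimodular* if its incidence matrix is totally unimodular. Every subfamily of a unimodular clutter is again one.

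A *transversal* of $\mathcal H$ is a subset of $V$ that meets every edge. Let $\operatorname{Tr}(\mathcal H)$ be the family of inclusion-minimal transversals.

**Fact** (see [5] for integrality). *The vertices of $P(A)$ are exactly the incidence vectors $\chi^T$ of the sets $T\in\operatorname{Tr}(\mathcal H)$.*

*Proof.* A vertex $x$ satisfies $n$ linearly independent constraints with equality. Their matrix consists of rows of $A$ and unit rows, so its determinant is $\pm1$. By Cramer's rule, $x$ is integral. The support of $x$ is a transversal, so it contains some $T\in\operatorname{Tr}(\mathcal H)$, and $d=x-\chi^T\ge\mathbf 0$. Both $x-d$ and $x+d$ lie in $P(A)$, so $d=\mathbf 0$.

Conversely, let $T\in\operatorname{Tr}(\mathcal H)$. By minimality, each $t\in T$ has an edge $E_t$ with $E_t\cap T=\{t\}$. The equations $x_j=0$ for $j\notin T$ and $\sum_{j\in E_t}x_j=1$ for $t\in T$ have $\chi^T\in P(A)$ as their only solution. Hence $\chi^T$ is a vertex. ∎

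For a transversal $X$ of $\mathcal H$, let $\operatorname{shrink}_{\mathcal H}(X)$ be the minimal transversal obtained by scanning $X$ once and deleting each element whose removal leaves a transversal. By maintaining the counts $|E\cap X|$, this takes time $O(mn)$.

## 3. The proof

Let $\mathcal H$ be a unimodular clutter with at least two edges. Choose any element $v$ that lies in some but not all edges, and put
$$\mathcal H_0=\{E\in\mathcal H: v\notin E\},\qquad \mathcal H_1=\{E\in\mathcal H: v\in E\}.$$
Let $U_i$ be the union of the edges of $\mathcal H_i$, and put
$$R_0=U_0\setminus U_1,\qquad R_1=U_1\setminus U_0 .$$

**Lemma 1.** *For $i=0,1$, the set $R_i$ is a transversal of $\mathcal H_i$.*

*Proof.* For $i=1$ this holds because $v\in R_1$.

Suppose that some $F\in\mathcal H_0$ misses $R_0$, so that $F\subseteq U_1$. Choose $E\in\mathcal H_1$ with $|E\cap F|$ maximum. Since $\mathcal H$ is a clutter, there is an element $a\in F\setminus E$. Since $F\subseteq U_1$, some $E'\in\mathcal H_1$ contains $a$. There is an element $b\in(E\cap F)\setminus E'$, as otherwise $|E'\cap F|>|E\cap F|$. The incidence matrix therefore contains
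$$
\begin{array}{c|ccc}
 & v & a & b\\ \hline
F & 0&1&1\\
E & 1&0&1\\
E' & 1&1&0
\end{array}
$$
This submatrix has determinant $2$, a contradiction. ∎

Fix $\ell\ge1$. The algorithm takes a nonempty unimodular clutter.

> **List**$(\mathcal H)$
>
> 1. If $\mathcal H$ has a single edge $E$, return $\min(\ell,|E|)$ of the singletons $\{e\}$, $e\in E$.
> 2. Otherwise split $\mathcal H$ as above, and compute $\mathcal L_i=\mathbf{List}(\mathcal H_i)$ for $i=0,1$.
> 3. Form the set
> $$\mathcal L=\bigl\{\operatorname{shrink}_{\mathcal H}(S_0\cup S_1)\ :\ S_0\in\mathcal L_0\cup\{R_0\},\ \ S_1\in\mathcal L_1\cup\{R_1\}\bigr\},$$
> and return $\min(\ell,|\mathcal L|)$ of its members.

**Lemma 2.** $\mathbf{List}(\mathcal H)$ *returns $\min(\ell,|\operatorname{Tr}(\mathcal H)|)$ distinct minimal transversals of $\mathcal H$.*

*Proof.* We use induction on $|\mathcal H|$. The minimal transversals of a single edge are its singletons, so let $|\mathcal H|\ge2$. By induction and Lemma 1, each $S_i$ in step 3 is a transversal of $\mathcal H_i$. So each $S_0\cup S_1$ is a transversal of $\mathcal H$, and $\mathcal L\subseteq\operatorname{Tr}(\mathcal H)$. It remains to show that $\mathcal L=\operatorname{Tr}(\mathcal H)$ or $|\mathcal L|\ge\ell$.

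*Case 1: both $\mathcal L_0$ and $\mathcal L_1$ have fewer than $\ell$ members.* By induction, $\mathcal L_i=\operatorname{Tr}(\mathcal H_i)$ for $i=0,1$. Any $T\in\operatorname{Tr}(\mathcal H)$ is a transversal of both parts, so it contains some $S_0\in\mathcal L_0$ and some $S_1\in\mathcal L_1$. By minimality, $T=S_0\cup S_1$. Hence $\mathcal L=\operatorname{Tr}(\mathcal H)$.

*Case 2: some $\mathcal L_i$ has $\ell$ members.* For $S\in\mathcal L_i$, consider $T=\operatorname{shrink}_{\mathcal H}(S\cup R_{1-i})\in\mathcal L$. The set $T\cap U_i$ is a transversal of $\mathcal H_i$. It is contained in $S$, because $R_{1-i}$ misses $U_i$. By minimality of $S$, we get $T\cap U_i=S$. Thus distinct sets $S$ give distinct sets $T$, and $|\mathcal L|\ge\ell$. ∎

**Proof of the Theorem.** By Lemma 2 and the Fact, $\mathbf{List}(\mathcal H)$ yields $\min(\ell,k)$ distinct vertices.

Each split partitions the edges into two nonempty parts, so there are at most $2m-1$ calls. Apart from its recursive calls, a call spends $O(mn)$ time on the split and on each of at most $(\ell+1)^2$ shrinkings. It removes duplicates by radix sort in time $O(n\ell^2)$. The total is $O(m^2n\ell^2)$.

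Given a set $\mathcal X$ of vertices, take $\ell=|\mathcal X|+1$. If the output contains a vertex outside $\mathcal X$, return it. Otherwise the output is contained in $\mathcal X$ and has fewer than $\ell$ members. It is then the complete vertex set, and so is $\mathcal X$. ∎

## 4. Remarks

These remarks are not needed for the Theorem.

**Listing without a prescribed $\ell$.** Run the algorithm for $\ell=1,2,4,\dots$, printing the vertices not printed before, and stop when a run returns fewer than $\ell$ vertices. The time bounds form a geometric series. So for $t\le k$ the first $t$ vertices appear within time $O(m^2nt^2)$, and the procedure stops within time $O(m^2n(k+1)^2)$.

**A wider class.** Section 3 uses total unimodularity only in Lemma 1. That lemma also holds when $\mathcal H$ is any family of maximal cliques of a graph, not necessarily all of them. Indeed, if $F\in\mathcal H_0$ and $F\subseteq U_1$, then $v$ is adjacent to every element of $F$, contrary to the maximality of $F$. This class of clutters is closed under taking subfamilies. Hence the same algorithm lists its minimal transversals within the same time bound, without being given the graph.

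The class has unbounded VC-dimension and unbounded conformality. To see this, take the complete $d$-partite graph with parts $\{x_j,y_j\}$, $1\le j\le d$, and keep all its maximal cliques except $X=\{x_1,\dots,x_d\}$. Every subset of $X\setminus\{x_d\}$ is the intersection of that set with an edge, so the VC-dimension is at least $d-1$. Also, $X$ is a minimal set contained in no edge, so the conformality (the largest size of such a set) is at least $d$.
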